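\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\DD{\mathbb{D}}
\def\HH{\mathcal{H}}
\def\cG{\mathcal{G}}
\def\Om{\Omega}
\def\om{\omega}
\def\si{\sigma}
\def\be{\beta}
\def\de{\delta}
\def\Ga{\Gamma}
\def\vare{\varepsilon}

\subjclass[2020]{60H10, 60G22, 60H07, 35F25}

\begin{document}

\title[It\^o equations driven by fractional Brownian motion]
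{A short proof of local solvability for It\^o equations driven by
fractional Brownian motion with $H>1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Y.~Hu's theorem that the It\^o
(Wick--Skorohod) equation $dx(t)=b(t,x(t),\om)dt+\si(t,x(t),\om)dB(t)$,
with anticipative data and a fractional Brownian motion $B$ of Hurst
parameter $H>1/2$, has a unique solution up to a positive random time.
The Doss--Sussmann substitution removes the stochastic integral and leaves
a first order equation on path space with locally Lipschitz coefficients.
This equation is solved by one contraction in the supremum norm, applied to
the characteristic with a prescribed end point. Uniqueness follows from the
ordinary Gr\"onwall lemma.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and $H\in(1/2,1)$. We write $\Om$ for the space of continuous
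paths $\om:[0,T]\to\RR$ with $\om(0)=0$, and $\PP$ for the centered Gaussian
measure on $\Om$ under which $B(t,\om)=\om(t)$ satisfies
\[
\EE\big(B(t)B(s)\big)=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big).
\]
Almost every path of this fractional Brownian motion is H\"older continuous
of every order less than $H$. We fix $\be\in(1/2,H)$.

Equations in which $B$ enters through the pathwise integral
$\int\si\,\de B$ can be solved one path at a time (see \cite{Nourdin,NR} and
the references therein). That integral need not have mean zero, which led to
the It\^o type integral $\int\si\,dB$ of \cite{DHP}. We are concerned with
the scalar equation
\begin{equation}\label{e.sde}
x(t)=\eta+\int_0^t b(s,x(s),\om)\,ds+\int_0^t\si(s,x(s),\om)\,dB(s),
\end{equation}
where $\eta$, $b$ and $\si$ may depend on the whole path $\om$. The It\^o
integral contains a Malliavin derivative of its integrand, so every step of a
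Picard iteration costs one derivative. For Brownian motion, with deterministic
coefficients and an anticipative initial value, Buckdahn \cite{Bu} obtained a
unique local solution. For fractional Brownian motion, Jien and Ma \cite{JM}
treated coefficients $\si$ that are linear in $x$. The general result is due to
Hu \cite[Theorem 5.14]{Hu}: equation \eqref{e.sde} has a unique solution up to
a positive random time. Our purpose is to give a simpler proof of it.

Hu's idea, which we keep, is to regard \eqref{e.sde} as a first order
hyperbolic equation in $(t,\om)$ and to follow its characteristics. In
\cite{Hu} these obey a system driven by $\de B$, which is solved by fractional
calculus and an iteration principle in H\"older spaces. The solution is then
differentiated in $\om$, the resulting transformation of $\Om$ is inverted, and
a new It\^o formula for such transformations leads back to \eqref{e.sde}. We
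shall need none of these steps.

To explain why, suppose for a moment that $b$ and $\si$ depend on $x$ only.
In the notation of Section 2, equation \eqref{e.sde} reads
\[
dx=\big(b(x)-\si'(x)\,\DD^\phi_tx\big)\,dt+\si(x)\,\de B(t).
\]
Let $\Phi(w,y)$ be the flow of the vector field $\si$ and put
$x=\Phi(B(t),y)$. Then
\begin{equation}\label{e.model}
\partial_ty+\si'(x)\,\DD^\phi_ty
=\frac{b(x)-Ht^{2H-1}\si(x)\si'(x)}{\Phi_y(B(t),y)},
\end{equation}
and no stochastic integral is left. The proof has three parts.
\begin{enumerate}
\item[(i)] We show that \eqref{e.sde} is equivalent to an equation like
\eqref{e.model} (Lemma \ref{l.reduction}). Its characteristics solve ordinary
differential equations.
\item[(ii)] We construct the characteristic that \emph{ends} at $(t,\om)$, so
that there is nothing to invert (Proposition \ref{p.existence}). The
contraction estimate also shows that $y$ is Lipschitz. Rademacher's theorem
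then supplies its derivative.
\item[(iii)] We compare any other solution with $y$ along this characteristic
by the Gr\"onwall lemma (Proposition \ref{p.uniqueness}).
\end{enumerate}

The individual tools are classical. The substitution is that of Doss
\cite{Doss} and Sussmann \cite{Sussmann}; see \cite{Nourdin} for its use with
fractional Brownian motion. Buckdahn's paper \cite{Bu} is the closest Brownian
precedent, and we claim no priority for applying the substitution to Skorohod
equations. Prescribing the end point of a characteristic is known in finite
dimensions as the method of an additional argument, developed by Imanaliev and
Alekseenko (see \cite{ADP} and the references therein). Lemma
\ref{l.rademacher} is a variant of the Gaussian Rademacher theorem of Enchev
and Stroock \cite{ES}.

Section 2 fixes the notation and states the standard facts that we use. No
result of \cite{Hu} is among them. Section 3 contains the proof and ends with
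the main result, Theorem \ref{t.main}. Section 4 gives an example.

\section{Preliminary}

\subsection{Derivatives and integrals}

We adopt the definitions of \cite{Hu}. Fix $p\in(1,\frac1{2-2H})$, and let
$\HH$ be the separable Banach space of absolutely continuous $h\in\Om$ with
$\|h\|:=\|\dot h\|_{L^p(0,T)}<\infty$. Note that $|h(t)|\le T^{1-1/p}\|h\|$.
We call $\om+\HH$, with the distance $\|\om'-\om''\|$, the \emph{fibre} of
$\om$.

When they concern the variable $\om$, the words \emph{open}, \emph{continuous}
and \emph{Lipschitz} always refer to this distance on each fibre. On product
spaces distances are added. \emph{Measurable} means Borel measurable, $\Om$
carrying the supremum norm.

A function $F$ is $\HH$-differentiable at $\om$ if
$\DD_hF(\om)=\frac{d}{dr}F(\om+rh)|_{r=0}$ exists for all $h\in\HH$ and
defines a bounded linear functional $\DD F(\om)$. If $F$ is also Lipschitz
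near $\om$, then
\begin{equation}\label{e.chain}
F\big(\om+rh+o(r)\big)=F(\om)+r\,\DD_hF(\om)+o(r),
\end{equation}
so the chain rule holds along differentiable curves. The same definition and
remark apply to functions of $(t,\om)$ and directions in $\RR\times\HH$. In
that case we say \emph{jointly differentiable}.

Put $\phi(t,s)=H(2H-1)|t-s|^{2H-2}$ and
\[
k_t=\int_0^{\cdot}\phi(t,s)\,ds,\qquad \DD_t^\phi F=\DD_{k_t}F .
\]
Since $p(2-2H)<1$, the map $t\mapsto k_t$ is continuous from $[0,T]$ to $\HH$.
Also $\DD_t^\phi B(t)=k_t(t)=Ht^{2H-1}$.

We recall Young's theorem \cite{Young}. If $f$ and $g$ are H\"older continuous
on a compact interval, of orders $\mu$ and $\nu$ with $\mu+\nu>1$, then the
Riemann--Stieltjes integral exists and
\begin{equation}\label{e.young}
\int_s^tf\,dg=f(t)\big(g(t)-g(s)\big)+O\big(|t-s|^{\mu+\nu}\big)
\end{equation}
uniformly in $s<t$. For $f$ H\"older continuous of some order greater than
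$1-H$, this defines the pathwise integral $\int f\,\de B$. As in
\cite[Section 2]{Hu}, the It\^o integral of such an $f$ is
\begin{equation}\label{e.ito}
\int_0^tf(s)\,dB(s)=\int_0^tf(s)\,\de B(s)-\int_0^t\DD_s^\phi f(s)\,ds,
\end{equation}
provided that the last integrand exists for almost every $s$ and is
integrable. A random upper limit is substituted for $t$ in \eqref{e.ito}.

\subsection{Null sets and Lipschitz functions}

The Cameron--Martin space of $B$ consists of the functions
$\int_0^t(t-s)^{H-1/2}f(s)\,ds$ with $f\in L^2(0,T)$; see \cite{DU}. The choice
$f(s)=s^{n-H-1/2}$ shows that it contains $t^n$ for every $n\ge1$. By the
Cameron--Martin theorem,
\begin{equation}\label{e.cm}
\text{translation by a polynomial $v\in\HH$ preserves $\PP$-null sets.}
\end{equation}
The polynomials in $\HH$ with rational coefficients form a countable dense
subset $Q$ of $\HH$. Null sets in $[0,T]\times\Om$ refer to $dt\otimes\PP$.

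\begin{lemma}\label{l.rademacher}
Let $O\subset[0,T]\times\Om$ be measurable and open, and let $u:O\to\RR$ be
measurable and continuous. Suppose that, for almost every $\om$, $u$ is
locally Lipschitz on $O\cap([0,T]\times(\om+\HH))$. Then $u$ is jointly
differentiable at almost every point of $O$.
\end{lemma}

\begin{proof}
Let $V_n$ be the space of polynomials in $\HH$ of degree at most $n$. Let $N_n$
be the set of points of $O$ at which $u$ is not differentiable along
$\RR\times V_n$. It is measurable, because continuity allows us to test
differentiability with rational increments.

By Rademacher's theorem, a locally Lipschitz function of finitely many
variables is differentiable almost everywhere. So for almost every $\om$ we
have $(t,\om+v)\notin N_n$ for Lebesgue almost every
$(t,v)\in[0,T]\times V_n$. By Fubini's theorem
$\{(t,\om):(t,\om+v)\in N_n\}$ is null for some $v\in V_n$, and by \eqref{e.cm}
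$N_n$ is null.

Consider a point outside $\bigcup_nN_n$ near which $u$ is Lipschitz. The
difference quotients at this point are uniformly Lipschitz in the direction,
and they converge to a linear function on the dense subspace
$\RR\times\bigcup_nV_n$. Hence they converge to a bounded linear function on
$\RR\times\HH$.
\end{proof}

Taking $u$ independent of $t$, we see that a measurable, locally Lipschitz
function on a measurable open subset of $\Om$ is $\HH$-differentiable almost
everywhere.

\section{General equations}

\subsection{Assumptions and the notion of solution}

\begin{hypothesis}\label{h.main}
The functions $\eta:\Om\to\RR$ and $b,\si:[0,T]\times\RR\times\Om\to\RR$ are
measurable, and the partial derivatives $\partial_t\si$, $\si_x$, $\DD\si$
exist. There is a constant $L$ such that:
\begin{enumerate}
\item[(i)] $\eta$, $b$, $\si$, $\partial_t\si$, $\si_x$ and $\DD\si$ are
$L$-Lipschitz in $(x,\om)$ for each $t$;
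\item[(ii)] $|b(t,0,\om)|\le L$, $|\si(t,0,\om)|\le L$, and
$m(\om):=\sup_t|\partial_t\si(t,0,\om)|$ is finite for each $\om$.
\end{enumerate}
\end{hypothesis}

\begin{remark}
Hypothesis 5.2 of \cite{Hu} imposes linear growth, asks that $\partial_t\si$ be
Lipschitz in $(x,\om)$, and bounds $b_x$, $\DD b$, $\si_x$, $\si_{xx}$,
$\DD\si$, $\DD\si_x$ and $\DD^2\si$. By the mean value theorem it implies the
conditions on $b$ and $\si$ in (i). (For the dependence of $\DD\si$ on $x$,
note that $\si(t,x,\om+h)-\si(t,x,\om)$ has $x$-derivative at most $L\|h\|$.)
We do not need the derivatives of $b$ or the second derivatives of $\si$ to
exist.

We have written out two conditions that are not displayed in that hypothesis.
The Lipschitz condition on $\eta$ is stated in \cite[Remark 5.1]{Hu}, and the
proof there uses $\DD\eta$. The finiteness of $m$ is how we read the
differentiability of $\si$ in $t$; it is automatic when $\partial_t\si$ is
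continuous in $t$. The proof of \cite[Lemma 5.4]{Hu} tacitly uses a bound on
the time increments of $\si$, and the statement needs some such condition.
Indeed, $\si=t^2\sin(e^{1/t})$ is differentiable but not H\"older continuous of
any order, so \eqref{e.ito} does not define its integral.
\end{remark}

Equation \eqref{e.sde} differentiates $x$ in $\om$, so it has to be posed on an
open set. No class of solutions is named in \cite{Hu}. We use the one that
corresponds to a locally bounded derivative $\DD x$.

\begin{definition}\label{d.solution}
A \emph{lifetime} is a random variable $\tau:\Om\to(0,T]$ such that
$O_\tau=\{(t,\om):0\le t<\tau(\om)\}$ is open in $[0,T]\times\Om$. A measurable
function $x:O_\tau\to\RR$ is \emph{admissible} if it is continuous in $t$ and,
near each point of $O_\tau$, Lipschitz in $\om$ uniformly in $t$. It is a
\emph{solution with lifetime $\tau$} if moreover, almost surely, the It\^o
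integral in \eqref{e.sde} is defined and \eqref{e.sde} holds for all $t<\tau$.
\end{definition}

An admissible $x$ is continuous. By the remark after Lemma \ref{l.rademacher}
and Fubini's theorem, almost surely $\DD x(t,\om)$ exists for almost every
$t<\tau$. It is locally bounded.

\subsection{Reduction of the equation}

Let $\Phi(t,w,y,\om)$, $w\in\RR$, solve the ordinary differential equation
\[
\partial_w\Phi=\si(t,\Phi,\om),\qquad \Phi(t,0,y,\om)=y,
\]
in which $t$ and $\om$ are parameters. We make the substitution
\begin{equation}\label{e.substitution}
x=\Phi(t,\om(t),y,\om),\qquad\text{that is,}\qquad y=\Phi(t,-\om(t),x,\om).
\end{equation}
Define $a(t,y,\om)\in\HH$ and $c(t,y,\om)\in\RR$ by
\begin{equation}\label{e.ac}
a=\si_x\,k_t,\qquad
c=\frac{b-\DD^\phi_t\si-\partial_t\Phi
-\si_x\big(Ht^{2H-1}\si+\DD_t^\phi\Phi\big)}{\Phi_y}.
\end{equation}
All derivatives here are partial derivatives. Those of $\Phi$ are evaluated at
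$(t,\om(t),y,\om)$, while $b$, $\si$ and the derivatives of $\si$ are evaluated
at $(t,x,\om)$. To measure the size of $a$ and $c$, put
\[
\rho(\om)=1+|\eta(\om)|+\sup_t|\om(t)|+m(\om),\qquad
S_R=\{(y,\om):|y|\le R,\ \rho(\om)\le R\}.
\]
The function $\rho$ is measurable, since $m(\om)$ is the Lipschitz constant of
$\si(\cdot,0,\om)$.

\begin{lemma}\label{l.flow}
The functions $\Phi$, $\Phi_y$, $1/\Phi_y$, $\partial_t\Phi$ and $\DD\Phi$
exist and are locally bounded and locally Lipschitz in $(w,y,\om)$, uniformly
in $t$. There is a constant $K=K(L,T,H,p)\ge1$ such that:
\begin{enumerate}
\item[(i)] $\eta$ and $\rho$ are $K$-Lipschitz, and $\|a\|\le K$;
\item[(ii)] for all $t$ and $R\ge1$, the functions $a(t,\cdot)$ and
$c(t,\cdot)$ are $e^{KR}$-Lipschitz on $S_R$, and $|c|\le e^{KR}$ there.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi(v)=\Phi(t,v,y,\om)$. The difference quotients of $\Phi$ in $y$, $t$
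or $\om$ solve linear equations in $w$, whose coefficients converge boundedly
by Hypothesis \ref{h.main}. This gives the usual formulas
\[
\Phi_y(w)=\exp\int_0^w\si_x(t,\Phi(v),\om)\,dv,\qquad
\partial\Phi(w)=\Phi_y(w)\int_0^w
\frac{(\partial\si)(t,\Phi(v),\om)}{\Phi_y(v)}\,dv,
\]
where $\partial$ is $\partial_t$ or $\DD$.

On the set where $|w|,|y|,\rho(\om)\le R$, consider the functions whose size
and Lipschitz constant in $(w,y,\om)$ are at most $e^{CR}$, for some
$C=C(L,T,H,p)$. Sums and products of such functions are again of this kind. By
the Gr\"onwall lemma $\Phi$ is one of them. Since $|\si_x|\le L$,
$\|\DD\si\|\le L$ and $|\partial_t\si|\le R+L|x|$, the two formulas and
Hypothesis \ref{h.main} show that so are $\Phi_y^{\pm1}$, $\partial_t\Phi$ and
$\DD\Phi$. Now (ii) follows from \eqref{e.ac}, because
$|h(t)|\le T^{1-1/p}\|h\|$ and $\sup_t\|k_t\|<\infty$. These two bounds and
Hypothesis \ref{h.main}(i) also give (i).
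\end{proof}

The \emph{reduced equation} is
\begin{equation}\label{e.reduced}
\partial_ty+\DD_{a(t,y,\om)}\,y=c(t,y,\om),\qquad y(0,\om)=\eta(\om).
\end{equation}
We call an admissible $y$ on $O_\tau$ a solution of \eqref{e.reduced} if, for
almost every $\om$, the path $y(\cdot,\om)$ is locally Lipschitz on
$[0,\tau(\om))$ and \eqref{e.reduced} holds for almost every $t<\tau(\om)$.

\begin{lemma}\label{l.reduction}
Let $\tau$ be a lifetime and let $x,y:O_\tau\to\RR$ be related by
\eqref{e.substitution}. Then $x$ is a solution of \eqref{e.sde} if and only if
$y$ is a solution of \eqref{e.reduced}.
\end{lemma}

\begin{proof}
By Lemma \ref{l.flow}, $x$ is admissible if and only if $y$ is, and we assume
that both are. Fix an $\om$ which is H\"older continuous of all orders less
than $H$, and at which $\DD y(t,\om)$ exists for almost every $t<\tau(\om)$. We
work on an interval $[0,t_1]$ with $t_1<\tau(\om)$ and omit $\om$. The chain
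rule gives $\DD^\phi_tx=Ht^{2H-1}\si+\Phi_y\DD_t^\phi y+\DD_t^\phi\Phi$. Hence,
by \eqref{e.ac},
\begin{equation}\label{e.drift}
b-\DD_t^\phi\big[\si(t,x(t))\big]
=b-\DD^\phi_t\si-\si_x\DD_t^\phi x
=\partial_t\Phi+\Phi_y\,(c-\DD_ay),
\end{equation}
and this is a bounded function of $t$.

Either equation forces $x$, $y$ and $\si(t,x(t))$ to be $\be$-H\"older in $t$.
For \eqref{e.sde} this follows from \eqref{e.young} with $\nu$ close to $H$,
and for \eqref{e.reduced} from \eqref{e.substitution}. So we may assume it, and
put
\[
X(t)=x(t)-\int_0^t\si(s,x(s))\,\de B(s).
\]
Equation \eqref{e.sde} says exactly that $X$ is Lipschitz, $X(0)=\eta$, and
$\dot X$ equals \eqref{e.drift} almost everywhere.

For $s<t$ we change the arguments of $\Phi$ one at a time. Up to errors
$O(|t-s|^{2\be})$,
\begin{align*}
\Phi(t,B(t),y(t))-\Phi(t,B(s),y(t))&=\si(t,x(t))\big(B(t)-B(s)\big),\\
\Phi(t,B(s),y(t))-\Phi(s,B(s),y(t))&=\int_s^t\partial_t\Phi(r,B(r),y(r))\,dr,\\
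\Phi(s,B(s),y(t))-\Phi(s,B(s),y(s))&=\Phi_y(s,B(s),y(s))\big(y(t)-y(s)\big).
\end{align*}
Adding these and using \eqref{e.young}, we obtain
\[
X(t)-X(s)=\int_s^t\partial_t\Phi\,dr
+\Phi_y(s,B(s),y(s))\big(y(t)-y(s)\big)+O\big(|t-s|^{2\be}\big).
\]
Here $2\be>1$, and $\partial_t\Phi$ and $\Phi_y^{\pm1}$ are bounded. Therefore
$X$ is Lipschitz if and only if $y$ is, and in that case
$\dot X=\partial_t\Phi+\Phi_y\,\partial_ty$ almost everywhere. Since
$X(0)=y(0)$, comparison with \eqref{e.drift} completes the proof.
\end{proof}

\subsection{Solution to the reduced equation}

From now on we use only the measurability of $a$ and $c$ and the bounds (i) and
(ii) of Lemma \ref{l.flow}. Set
\begin{equation}\label{e.theta}
\vare=\min\Big\{T,\frac1{6K^3}\Big\},\qquad
\theta(\om)=\vare\,e^{-2K\rho(\om)}.
\end{equation}
Then $\theta$ is Lipschitz with constant $2K^2\vare\le1/K$. In particular it is
a lifetime.

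Let $(t,\om)\in O_\theta$. A \emph{characteristic ending at $(t,\om)$} is a
continuous path $(z,\Ga):[0,t]\to\RR\times(\om+\HH)$ such that
$|z(s)-z(0)|\le1$ and
\begin{equation}\label{e.char}
\begin{cases}
\displaystyle\Ga(s)=\om-\int_s^ta(r,z(r),\Ga(r))\,dr,\\[3mm]
\displaystyle z(s)=\eta(\Ga(0))+\int_0^sc(r,z(r),\Ga(r))\,dr
\end{cases}
\end{equation}
for $0\le s\le t$. Since $\|a\|\le K$, it satisfies
\begin{equation}\label{e.speed}
\|\Ga(s)-\om\|\le K(t-s).
\end{equation}
Hence $\rho(\Ga(s))\le\rho(\om)+K^2\vare\le2\rho(\om)$ and
$|z(s)|\le1+|\eta(\Ga(0))|\le\rho(\Ga(0))$. So the characteristic stays in
$S_{2\rho(\om)}$.

\begin{proposition}\label{p.existence}
Exactly one characteristic ends at each $(t,\om)\in O_\theta$. The function
$y(t,\om):=z(t)$ is a solution of \eqref{e.reduced} on $O_\theta$.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $E$ be the set of continuous paths from $[0,t]$ to the
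closed set $S_{2\rho(\om)}\cap(\RR\times(\om+\HH))$. It is complete for the
uniform distance. On $S_{2\rho(\om)}$ the constant in Lemma \ref{l.flow}(ii) is
$M=e^{2K\rho(\om)}$, and $Mt\le\vare$. For $(z,\Ga)\in E$ define first $\Ga^*$
and then $z^*$ by
\[
\Ga^*(s)=\om-\int_s^ta(r,z,\Ga)\,dr,\qquad
z^*(s)=\eta(\Ga^*(0))+\int_0^sc(r,z,\Ga)\,dr.
\]
Then $|z^*(s)-z^*(0)|\le\vare\le1$ and $\Ga^*$ satisfies \eqref{e.speed}. As
above, it follows that $(z^*,\Ga^*)\in E$.

Apply these formulas to two elements of $E$ at distance $d$, using the end
point $\om$ for the first and $\bar\om\in\om+\HH$ for the second. The distance
between the results is at most
\begin{equation}\label{e.contraction}
(1+K)\big(\|\om-\bar\om\|+\vare d\big)+\vare d
\le2K\|\om-\bar\om\|+\tfrac12d.
\end{equation}
Taking $\bar\om=\om$, we have a contraction of $E$. Its fixed point is the
unique characteristic ending at $(t,\om)$. The iterates of the constant path
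$(0,\om)$ are measurable in $(s,t,\om)$, so $y$ is measurable. Clearly
$y(0,\om)=\eta(\om)$.

\emph{Step 2.} Suppose that $(t,\bar\om)\in O_\theta$ too and, by symmetry,
that $\rho(\bar\om)\le\rho(\om)$. Both characteristics then lie in $E$, and
\eqref{e.contraction} gives
\begin{equation}\label{e.lip}
|y(t,\om)-y(t,\bar\om)|\le4K\|\om-\bar\om\|.
\end{equation}
By \eqref{e.speed} we have $\theta(\Ga(s))\ge\theta(\om)-(t-s)>s$. So the
restriction of $(z,\Ga)$ to $[0,s]$ is the characteristic ending at
$(s,\Ga(s))\in O_\theta$. Thus $z(s)=y(s,\Ga(s))$, and
\begin{equation}\label{e.flow}
y(t,\om)=y(s,\Ga(s))+\int_s^tc(r,z(r),\Ga(r))\,dr.
\end{equation}
Together with \eqref{e.speed} and \eqref{e.lip} this yields
$|y(t,\om)-y(s,\om)|\le(4K^2+M)(t-s)$. Hence $y$ is locally Lipschitz on
$O_\theta$.

\emph{Step 3.} Write $a_r=a(r,y(r,\om),\om)$ and $c_r=c(r,y(r,\om),\om)$. By
Lemma \ref{l.rademacher}, for almost every $\om$, almost every $s<\theta(\om)$
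is a Lebesgue point of these two functions at which $y$ is jointly
differentiable. Fix such $(s,\om)$, let $t\downarrow s$, and let $(z,\Ga)$ end
at $(t,\om)$. By \eqref{e.speed} and \eqref{e.lip}, uniformly in $r\in[s,t]$,
\[
\Ga(r)=\om+O(t-s),\qquad z(r)=y(r,\Ga(r))=y(r,\om)+O(t-s).
\]
Therefore \eqref{e.flow} and the first equation in \eqref{e.char} give
\[
y(t,\om)=y\big(s,\ \om-(t-s)a_s+o(t-s)\big)+(t-s)c_s+o(t-s).
\]
By \eqref{e.chain} this means that $\partial_ty=-\DD_{a_s}y+c_s$ at $(s,\om)$.
\end{proof}

Another solution satisfies \eqref{e.reduced} only outside a null set, which
might contain a given characteristic. We therefore follow it along nearby
polynomial curves.

\begin{proposition}\label{p.uniqueness}
Let $u$ be a solution of \eqref{e.reduced} with lifetime $\bar\tau$. For almost
every $\om$ the following holds. If $t<\theta(\om)$ and the characteristic
ending at $(t,\om)$ satisfies $(s,\Ga(s))\in O_{\bar\tau}$ for all $s\le t$,
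then $u(t,\om)=y(t,\om)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} By \eqref{e.cm}, for almost every $\om$ all the paths
$u(\cdot,\om+v)$, $v\in Q$, are locally Lipschitz and satisfy
\eqref{e.reduced}. Near any point of $O_{\bar\tau}$, both $u$ and $\DD u$ are
bounded, so the equation bounds $\partial_tu(\cdot,\om+v)$ there uniformly in
$v$. Since $Q$ is dense and $u$ is admissible, $u$ is locally Lipschitz in both
variables over the whole fibre of $\om$. By Lemma \ref{l.rademacher} there is a
null set $N\subset O_{\bar\tau}$ outside which $u$ is jointly differentiable
and satisfies the differential equation in \eqref{e.reduced}.

Let $\cG$ be the countable set of curves $g(s)=v_0+sv_1+\dots+s^jv_j$ with
$j\ge0$ and $v_i\in Q$. For almost every $s$ the section of $N$ at $s$ is
$\PP$-null, and by \eqref{e.cm} so is its translate by $-g(s)$. By Fubini's
theorem, almost every $\om$ satisfies, for all $g\in\cG$,
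\begin{equation}\label{e.good}
u(0,\om+g(0))=\eta(\om+g(0)),\qquad
(s,\om+g(s))\notin N\ \text{ for almost every }s.
\end{equation}

\emph{Step 2.} Fix such an $\om$, and let $t$ and $(z,\Ga)$ be as in the
statement. Polynomials with coefficients in $Q$ are dense in $L^1([0,t];\HH)$.
So we can choose $\Ga_n\in\om+\cG$ with $\Ga_n(0)\to\Ga(0)$ and
$\dot\Ga_n\to\dot\Ga$ in $L^1([0,t];\HH)$. Then $\Ga_n\to\Ga$ uniformly. The
graph of $\Ga$ is compact, so it has a neighborhood in $O_{\bar\tau}$ on which
$u$ and $\DD u$ are bounded. This neighborhood contains the graph of $\Ga_n$
for large $n$.

The function $z_n(s)=u(s,\Ga_n(s))$ is Lipschitz. By \eqref{e.good} and the
chain rule, for almost every $s$,
\[
\dot z_n=c(s,z_n,\Ga_n)+\DD u(s,\Ga_n)\big(\dot\Ga_n-a(s,z_n,\Ga_n)\big).
\]
Since $\dot z=c(s,z,\Ga)$ and $\dot\Ga=a(s,z,\Ga)$, Lemma \ref{l.flow}(ii)
gives
\[
|\dot z_n-\dot z|\le C\big(|z_n-z|+\|\Ga_n-\Ga\|+\|\dot\Ga_n-\dot\Ga\|\big)
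\]
with $C$ independent of $n$. Moreover $z_n(0)=\eta(\Ga_n(0))\to z(0)$. By the
Gr\"onwall lemma $z_n(t)\to z(t)=y(t,\om)$. On the other hand
$z_n(t)\to u(t,\om)$, because $u$ is continuous.
\end{proof}

\subsection{Solution to the original equation}

It remains to undo the substitution.

\begin{theorem}\label{t.main}
Assume Hypothesis \ref{h.main}. Let $\theta$ be the positive random time
\eqref{e.theta} and let $\tau=\theta/2$. Then \eqref{e.sde} has a solution $x$
with lifetime $\theta$. In particular, almost surely,
\begin{equation}\label{e.stopped}
x(t\wedge\tau)=\eta+\int_0^{t\wedge\tau}b(s,x(s),\om)\,ds
+\int_0^{t\wedge\tau}\si(s,x(s),\om)\,dB(s),\qquad 0\le t\le T.
\end{equation}
The solution is unique up to time $\tau$: if $\bar x$ is a solution with
lifetime $\bar\tau\ge\tau$, then almost surely $\bar x=x$ on $[0,\tau)$. A
solution with an arbitrary lifetime agrees with $x$, almost surely, on an
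initial interval of positive length.
\end{theorem}

\begin{proof}
Put $x(t,\om)=\Phi(t,\om(t),y(t,\om),\om)$, with $y$ as in Proposition
\ref{p.existence}. By Lemma \ref{l.reduction} this is a solution with lifetime
$\theta$. Since $\tau<\theta$, we obtain \eqref{e.stopped}.

Let $\bar x$ be a solution with lifetime $\bar\tau$. By Lemma \ref{l.reduction}
and Proposition \ref{p.uniqueness}, almost surely $\bar x(t,\om)=x(t,\om)$ for
every $t<\theta(\om)$ such that the graph of the corresponding $\Ga$ lies in
$O_{\bar\tau}$. By \eqref{e.speed} this covers all small $t$, because
$O_{\bar\tau}$ is a neighborhood of $(0,\om)$. If $\bar\tau\ge\tau$ on $\Om$,
it covers all $t<\tau(\om)$. Indeed, $\tau$ is $1/K$-Lipschitz, and so
\[
\bar\tau(\Ga(s))\ge\tau(\Ga(s))\ge\tau(\om)-(t-s)>s.\qedhere
\]
\end{proof}

\section{Linear case}

When $\si$ is linear and deterministic, the first equation in \eqref{e.char}
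does not involve $z$, and the construction becomes explicit.

\begin{example}
Consider $dx(t)=x(t)\,dB(t)$ with a Lipschitz initial value $\eta$. Here
$\Phi=ye^w$, $a=k_t$ and $c=-Ht^{2H-1}y$. The system \eqref{e.char} gives
$\Ga(0)=\om-\int_0^tk_r\,dr$ and $z(t)=\eta(\Ga(0))\exp(-t^{2H}/2)$. Hence
\[
x(t,\om)=\eta\Big(\om-\int_0^tk_r\,dr\Big)
\exp\Big\{B(t)-\tfrac12t^{2H}\Big\}.
\]
For constant $\eta$ this is the geometric fractional Brownian motion of
\cite{DHP} and \cite[Section 6]{Hu}.
\end{example}

\begin{thebibliography}{99}

\bibitem{ADP} S.~N. Alekseenko, M.~V. Dontsova and D.~E. Pelinovsky,
Global solutions to the shallow water system with a method of an additional
argument. \emph{Appl. Anal.} 96 (2017), 1444--1465.

\bibitem{Bu} R. Buckdahn, Skorohod stochastic differential equations of
diffusion type. \emph{Probab. Theory Related Fields} 93 (1992), 297--323.

\bibitem{DU} L. Decreusefond and A.~S. \"Ust\"unel, Stochastic analysis of the
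fractional Brownian motion. \emph{Potential Anal.} 10 (1999), 177--214.

\bibitem{Doss} H. Doss, Liens entre \'equations diff\'erentielles stochastiques
et ordinaires. \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{DHP} T.~E. Duncan, Y. Hu and B. Pasik-Duncan, Stochastic calculus for
fractional Brownian motion I. Theory. \emph{SIAM J. Control Optim.} 38 (2000),
582--612.

\bibitem{ES} O. Enchev and D.~W. Stroock, Rademacher's theorem for Wiener
functionals. \emph{Ann. Probab.} 21 (1993), 25--33.

\bibitem{Hu} Y. Hu, It\^o type stochastic differential equations driven by
fractional Brownian motions of Hurst parameter $H>1/2$. arXiv:1610.01137
(2016).

\bibitem{JM} Y.-J. Jien and J. Ma, Stochastic differential equations driven by
fractional Brownian motions. \emph{Bernoulli} 15 (2009), 846--870.

\bibitem{Nourdin} I. Nourdin, A simple theory for the study of SDEs driven by a
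fractional Brownian motion, in dimension one. arXiv:math/0511027 (2005).

\bibitem{NR} D. Nualart and A. R\u{a}\c{s}canu, Differential equations driven
by fractional Brownian motion. \emph{Collect. Math.} 53 (2002), 55--81.

\bibitem{Sussmann} H.~J. Sussmann, On the gap between deterministic and
stochastic ordinary differential equations. \emph{Ann. Probab.} 6 (1978),
19--41.

\bibitem{Young} L.~C. Young, An inequality of the H\"older type, connected with
Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\end{thebibliography}

\end{document}
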